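\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,text={6.5in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pc}{P^{\rm C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{On the reconnection of cellular and striped buckle patterns of a plate on a softening foundation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compressed plate on a softening foundation can buckle into stripes or into cells. Earlier computations found a few cellular branches which leave the flat state and close up on a stripe. Here this reconnection is proved for the full F\"oppl--von K\'arm\'an equations, and for infinitely many modes at once. With the plate, foundation and transverse load fixed, it occurs for all but finitely many modes whose transverse wavenumber is at most a given fraction, less than one, of the longitudinal wavenumber. The softening must be strong enough, but the transverse load need not be nearly critical. For the width studied previously, all these loops pass through the same stripe at every subcritical compressive load. It is also shown that the long-wave criterion for transverse instability can overestimate the load that a clamped stripe will carry.
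\end{abstract}

\section{Introduction}

Plates on nonlinear foundations are used to model sandwich panels, slabs on soil and thin films on substrates. Under load in two directions, such a plate can form one-dimensional stripes or two-dimensional cells (spots). To understand how one pattern gives way to the other, one needs to know how the equilibrium paths are joined together.

Wadee, Lloyd and Bassom \cite{WLB} examined this question for the F\"oppl--von K\'arm\'an (FvK) equations with a quadratic--cubic Winkler foundation. They continued five cellular modes numerically. In each case the two paths leaving the flat state met again at a stripe, and modes computed at the same transverse load shared that stripe. They also proposed a criterion for its transverse instability. We know of no subsequent proof of the reconnection.

The available theory is of two kinds. The first is local. It covers bifurcation from the flat state, including for supported plates \cite{BJ}, and secondary bifurcation near a double eigenvalue \cite{BKR,SG}. Unfolding a degenerate point is the usual way to obtain a small closed loop; see \cite{FMW} for a recent example in water waves. Here that method would treat one mode at a time, with the transverse load within a mode-dependent distance of its critical value. The second kind is global \cite{Rab}, and usually relies on a nodal property to decide where a branch goes. Such properties are known for axisymmetric plates \cite{Wol,Ant} and for second-order elliptic equations \cite{HK}. They rest on ordinary differential equations or on the maximum principle, neither of which is directly available for the two-dimensional FvK system.

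We supply two ingredients which make the global approach work. One is a nodal number, obtained by filtering the edge layers out of the first Fourier harmonic of the deflection. The other is an estimate showing that membrane stresses prevent the cellular part of the deflection from concentrating in a small portion of the width. Both are uniform in the mode numbers. The first borrows the idea of slaving from spatial centre-manifold theory \cite{Kir}, and the second uses a scaling identity of Pohozaev type \cite{Poh}.

The model and the main theorem are set out in \S\ref{sec:model}. The nodal number is constructed in \S\ref{sec:nodal}, the deflection is bounded in \S\ref{sec:bounds}, and the proof is completed in \S\ref{sec:loops}. Transverse instability is treated in \S\ref{sec:stab}, and \S\ref{sec:conc} lists what remains open.

\section{Model formulation}\label{sec:model}

The plate occupies $0\le x\le L$, $|y|\le\ell$, and has width $\gamma=2\ell$. In the non-dimensional variables of \cite{WLB} the deflection $w$ and stress function $\phi$ of an equilibrium satisfy
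\begin{equation}\label{eq:fvk}
\nabla^4w+P_xw_{xx}+P_yw_{yy}+F(w)=[\phi,w],\qquad
\nabla^4\phi=-\tfrac12[w,w],
\end{equation}
where $[f,g]=f_{xx}g_{yy}+f_{yy}g_{xx}-2f_{xy}g_{xy}$ and
\[
F(w)=w-k_2w^2+k_3w^3,\qquad k_2>0 .
\]
Both unknowns are \emph{clamped}, meaning that they vanish with their $y$-derivatives at $y=\pm\ell$. The Neumann conditions at $x=0,L$ amount to their being even and $2L$-periodic in $x$. We hold $P_y$ fixed and vary $P_x$.

\subsection{Striped solutions}

A \emph{stripe} is a non-zero solution $w=W(y)$, $\phi=0$. Its equation is
\begin{equation}\label{eq:stripe}
\cL W:=W''''+P_yW''+W=k_2W^2-k_3W^3 .
\end{equation}
The critical transverse load $\Pc$ is the minimum of $\int(v''^2+v^2)/\int v'^2$ over clamped $v\ne0$.

\begin{lemma}\label{lem:e}
If $\gamma\le\pi$, the minimizer $e$ is even and unique up to a multiple. It may be chosen so that $e\ge c(\ell-|y|)^2$ with $c>0$.
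\end{lemma}

\begin{proof}
Since $\int v'^2<\|v\|_2\|v''\|_2$, every buckling load can be written as $\omega_1^2+\omega_2^2$ with $\omega_1\omega_2=1$ and $0<\omega_1<1$. In particular $\omega_1\ell<\pi/2$. Even modes require $\omega_2\tan\omega_2\ell=\omega_1\tan\omega_1\ell$, and odd modes require $\omega_1\tan\omega_2\ell=\omega_2\tan\omega_1\ell$. By the monotonicity of $t\tan t$ and $t\cot t$, neither has a root with $\omega_2\ell\le\pi$. In $\pi<\omega_2\ell<3\pi/2$ the even condition has a root, and it precedes any odd one. Hence
\[
e=\frac{\cos\omega_1y}{\cos\omega_1\ell}-\frac{\cos\omega_2y}{\cos\omega_2\ell}
=\frac{\cos\omega_1y}{|\cos\omega_2\ell|}\bigl(h(\ell)-h(y)\bigr),\qquad
h=-\frac{\cos\omega_2y}{\cos\omega_1y}.
\]
The function $h'\cos^2\omega_1y$ vanishes at $0$ and $\ell$. Its derivative $(\omega_2^2-\omega_1^2)\cos\omega_1y\cos\omega_2y$ changes sign once in between, from positive to negative. Thus $h$ increases and $e>0$ in the interior. Finally $e''(\ell)=\omega_2^2-\omega_1^2>0$.
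\end{proof}

Define a test function $\zeta$ and a number $\varepsilon$ by
\begin{equation}\label{eq:eps}
(\zeta,\varepsilon)=\bigl(e,\,|P_y-\Pc|\bigr)\ \text{ if }\gamma\le\pi,\qquad
(\zeta,\varepsilon)=\bigl((\ell^2-y^2)^2,\,1\bigr)\ \text{ if }\gamma>\pi .
\end{equation}
In either case $\zeta$ is clamped and $\zeta\ge c(\ell-|y|)^2$. For $P_y$ in a bounded interval, $\varepsilon$ is bounded and $|\cL\zeta|\le C\varepsilon$.

\subsection{Linearization}\label{sec:lin}

The flat state has buckling modes $v(y)\cos\beta x$, where $\beta=m\pi/L$. For each $m\ge1$ we list their loads as $P_{m,1}\le P_{m,2}\le\cdots$ and speak of mode $(m,n)$. For large $\beta$ put
\[
X=\beta x,\quad Y=\beta y,\quad R=\beta\ell,\quad p=P_x/\beta^2,\quad \tau=2-P_y/\beta^2 ,
\]
and introduce an equivalent load parameter $\mu\ge-\frac14$ through
\begin{equation}\label{eq:mu}
p=1+\beta^{-4}+\mu\kappa^2,\qquad \kappa=\sqrt{\mu+\tau}.
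\end{equation}
For bounded $\mu$ this gives $p=(1+\mu)^2+O(\beta^{-2})$. The linearized equation factorizes as
\begin{equation}\label{eq:lin}
(\partial_Y^2-\kappa^2)(\partial_Y^2+\mu)v=0 .
\end{equation}
Multiplication by $v$ shows that any buckling mode has $p>1+\beta^{-4}$, so that $\mu=q^2>0$. The clamped conditions then reduce to
\[
qR-\arctan\Bigl(\frac q\kappa\coth\kappa R\Bigr)=\frac{n\pi}2\quad(n\text{ odd, $v$ even}),
\]
and to the same equation with $\tanh$ in place of $\coth$ when $n$ is even and $v$ is odd. The arctangent has a $q$-derivative bounded uniformly in $R\ge1$. For large $R$ there is therefore exactly one positive root $q_n$ for each $n\ge1$, there are no others, and
\begin{equation}\label{eq:qn}
n\pi/2<q_nR<(n+1)\pi/2 .
\end{equation}
We write $p_n=P_{m,n}/\beta^2$ and $v_n$ for the corresponding load and mode. The function $\kappa^2v_n-v_{n,YY}$ is a non-zero multiple of $\cos q_nY$ or $\sin q_nY$. By (\ref{eq:qn}) it has exactly $n+1$ zeros in $[-R,R]$.

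\subsection{Statement of the result}

We follow mode $(m,n)$ among functions with its own symmetry. Thus $w$ and $\phi$ are even and $2\pi$-periodic in $X$, and are invariant under $(X,Y)\mapsto(X+(n+1)\pi,-Y)$. Call a solution \emph{cellular} if it depends on $x$. Let $\cC^\pm_{m,n}$ be the connected components of the set of cellular solutions $(P_x,w)$ in this class which contain the two halves of the local branch at $(P_{m,n},0)$. They include any secondary branches within the class, and are exchanged by the shift $X\mapsto X+\pi$.

\begin{theorem}
Given $\gamma>0$, $\bar P>0$ and $0<\eta<1$, there are constants $K_*$ and $C_*$ with the following property. Suppose that $|P_y|\le\bar P$, that $\cL$ has no even clamped null function, and that
\begin{equation}\label{eq:hyp}
k_2^2\ge K_*(1+|k_3|)\,\varepsilon .
\end{equation}
Then, for any length $L$ and all but finitely many modes in the sector
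\begin{equation}\label{eq:sector}
n/\gamma\le(1-\eta)\,m/L,
\end{equation}
the following hold.
\begin{enumerate}
\item[(a)] The sets $\cC^\pm_{m,n}$ are pairwise disjoint and have compact closures. On them $0<P_x<4\beta^2$ and $|w|\le C_*\varepsilon/k_2$. The only flat state in the closure of $\cC^\pm_{m,n}$ is $(P_{m,n},0)$.
\item[(b)] There is a simple closed curve of solutions which runs from $(P_{m,n},0)$ through $\cC^+_{m,n}$ to an even stripe and returns through $\cC^-_{m,n}$. At the meeting point the stripe has a neutral mode $\hat v(y)\cos\beta x$ with the same nodal number (\S\ref{sec:nodal}) as mode $(m,n)$.
\item[(c)] The stripe is the same for all these modes if $\gamma=2$ and $0\le P_y<\Pc$. This is also true if $\gamma\le\pi$ and $0<|P_y-\Pc|\le\varepsilon_0$, where $\varepsilon_0>0$ depends only on $\gamma$.
\end{enumerate}
\end{theorem}

Condition (\ref{eq:hyp}) holds at any given load if $k_2$ is large enough. When $\gamma\le\pi$ it also holds for any given foundation if $P_y$ is close enough to $\Pc$.

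Some such condition is needed. Let $k_3>0$ and $P_y<\Pc$, multiply (\ref{eq:stripe}) by $W$, and use Poincar\'e's inequality with $k_2W-k_3W^2\le k_2^2/4k_3$. This shows that no stripe exists unless
\begin{equation}\label{eq:nec}
k_2^2\ge4\pi^2\gamma^{-2}k_3(\Pc-P_y).
\end{equation}
Hence (\ref{eq:hyp}) is sharp up to a constant factor for $\gamma\le\pi$, $P_y<\Pc$ and, say, $k_3\ge\frac12$.

In the proof, $C$ and $c$ denote positive constants depending only on $\gamma$, $\bar P$ and $\eta$. Constants denoted by $K$, and those implied in $O(\beta^{-j})$, may also depend on $k_2$, $k_3$ and $P_y$. None depends on $\beta$, $n$ or the solution. We choose first a small number $\delta$, then $K_*$, and finally a lower bound for $\beta$. The last choice discards only finitely many modes in (\ref{eq:sector}).

\section{A nodal number for cellular states}\label{sec:nodal}

Until \S\ref{sec:mean} all derivatives are taken in $(X,Y)$, and a prime means $\partial_Y$. Let $\av{\cdot}$ denote the average over $X$, let $\Pi f=f-\av f$, and write
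\[
w=W+u,\qquad \phi=\Phi+\chi,\qquad u=v(Y)\cos X+r,\qquad \Theta=\av{u_X^2}.
\]
Here $W=\av w$, $\Phi=\av\phi$, and $r$ contains only harmonics $\cos kX$ with $k\ge2$. By symmetry $W$, $\Phi$ and $\Theta$ are even.

Integration by parts gives $\av{[f,g]}=-\av{f_Xg_X}''$. The averaged compatibility equation therefore integrates to
\begin{equation}\label{eq:Phi}
\Phi''=\tfrac12\Theta-c_0,
\end{equation}
where $c_0$ is the mean of $\frac12\Theta$ over $[-R,R]$. The oscillating parts satisfy
\begin{align}
(\nabla^4+p\partial_X^2+\beta^{-2}P_y\partial_Y^2+\beta^{-4})u
&=\Phi''u_{XX}+W''\chi_{XX}+\Pi[\chi,u]-\beta^{-4}\Pi(F(w)-w),\label{eq:u}\\
\nabla^4\chi&=-W''u_{XX}-\tfrac12\Pi[u,u].\label{eq:chi}
\end{align}
Let $|f|_j(Y)$ be the largest modulus of $f$ and its derivatives up to order $j$ on the line with ordinate $Y$. We measure a solution by
\[
a(Y)=|u|_3+|\chi|_3,\qquad A=\max a,\qquad Z=\max|W_{yy}|=\beta^2\max|W''| .
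\]
For $\nu>0$ define the envelope $f^*(Y)=\max_{|Y_1|\le R}\mathrm e^{-\nu|Y-Y_1|}|f(Y_1)|$. Note that $(f^*)^*=f^*$.

\begin{lemma}\label{lem:lin}
Let $k\ge1$, $0\le p\le p_0<k^2$ and $R\ge1$. If $f$ is clamped and contains only harmonics of order at least $k$, then
\[
|f|_3\le C\,|(\nabla^4+p\partial_X^2)f|_0^*
\]
for all sufficiently small $\nu$. The range of $\nu$ depends only on $k$ and $p_0$, and $C$ only on these and $\nu$.
\end{lemma}

\begin{proof}
On such functions $\|f_X\|_2^2\le k^{-2}\|\nabla^2f\|_2^2$, so the operator is coercive in $H^2$, uniformly in $R$. Put $g=(\nabla^4+p\partial_X^2)f$ and $\xi=\sech2\nu(Y-Y_0)$, and test with $\xi^2f$. Since $|\xi'|+|\xi''|\le C\nu\xi$, the commutator terms are absorbed for small $\nu$. This gives $\|\xi f\|_{H^2}\le C\|\xi g\|_2\le C|g|_0^*(Y_0)$. The local interior and boundary $W^{4,4}$ estimates for the clamped biharmonic operator \cite{ADN}, with the embedding $W^{4,4}\subset C^3$, now bound $|f|_3(Y_0)$.
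\end{proof}

Fix $\nu\le\frac12$ suitable for both $(k,p_0)=(2,4-\eta)$ and $(k,p_0)=(1,0)$, and set $\omega_0=\nu/4$. A cellular solution is \emph{admissible} if
\begin{equation}\label{eq:adm}
A\le\delta,\qquad Z\le1,\qquad -\omega_0^2\le\mu\le(1-\eta/2)^2 .
\end{equation}
For large $\beta$ this implies $0<p\le4-\eta$. It also implies that the right-hand sides of (\ref{eq:u})--(\ref{eq:chi}), and the last two terms on the left of (\ref{eq:u}), are bounded pointwise by $C\delta a$.

We remove the edge layers from $v$ by setting
\[
s=\kappa^2v-v'',\qquad \rho=(\omega^2s^2+s'^2)^{1/2},\qquad \omega=\max(\mu,\omega_0^2)^{1/2}.
\]
The \emph{nodal number} $\cN$ is the number of zeros of $s$ in $[-R,R]$.

\begin{lemma}\label{lem:nodal}
For small $\delta$ and large $\beta$, every admissible solution satisfies
\begin{gather}
\rho=\rho^*>0,\qquad |\rho'|\le\tfrac12\nu\rho,\qquad c\rho\le a\le C\rho,\qquad |s(\pm R)|\ge c\rho(\pm R),\label{eq:slave}\\
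a(Y)^2\le C\int_{I_Y}\av{u^2},\qquad |r|_3\le Ca^2+K\beta^{-2},\label{eq:local}
\end{gather}
where $I_Y=[Y-1,Y+1]\cap[-R,R]$. Both $\cN$ and the sign of $s(R)$ are locally constant on the set of admissible solutions. If $\cN=n+1$ and (\ref{eq:sector}) holds, both inequalities for $\mu$ in (\ref{eq:adm}) are strict.
\end{lemma}

\begin{proof}
\emph{Slaving.} The Dirichlet Green's function of $\kappa^2-\partial_Y^2$ and its derivative are bounded by $C\mathrm e^{-|Y-Y_1|}$, because $1\le\kappa\le2$. Hence $v$ and $v'$, and then $v''$ and $v'''$, are bounded by $C\rho^*$. Lemma \ref{lem:lin} gives $|r|_3+|\chi|_3\le C\delta a^*$. Thus $a^*\le C\rho^*+C\delta a^*$, and so $a^*\le C\rho^*$. In particular $\rho^*>0$.

The first harmonic of (\ref{eq:u}) can be written in either of the forms
\begin{equation}\label{eq:sz}
s''+\mu s=-g_1,\qquad z''-\kappa^2z=g_1,
\end{equation}
where $z=v''+\mu v$ and $|g_1|\le C\delta\rho^*$. The first gives $\rho\rho'=s'((\omega^2-\mu)s-g_1)$. Hence, wherever $\rho>0$,
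\[
|\rho'|\le\omega_0\rho+C\delta\rho^* .
\]
Take $\delta$ so small that $\omega_0+C\delta\le\nu/2$. Suppose the maximum defining $\rho^*(Y)$ is attained at $Y_1$. Then $\rho^*(Y_1)\le\mathrm e^{\nu|Y-Y_1|}\rho^*(Y)=\rho(Y_1)$, so $|\rho'(Y_1)|\le\frac12\nu\rho(Y_1)$. If $Y_1\ne Y$, moving $Y_1$ towards $Y$ would increase $\mathrm e^{-\nu|Y-Y_1|}\rho(Y_1)$. Therefore $Y_1=Y$. As $\rho\le Ca$ by definition, the first three statements of (\ref{eq:slave}) follow.

\emph{The edges.} The second equation in (\ref{eq:sz}) says that $(\partial_Y+\kappa)(z'-\kappa z)=g_1$. Integrating from $-R$, and using $\rho(Y)\le\mathrm e^{\nu(R-Y)}\rho(R)$, we obtain
\[
|z'-\kappa z|(R)\le C(\delta+\mathrm e^{-R})\rho(R).
\]
Now $s+z=(\kappa^2+\mu)v$ is clamped, so $|s'-\kappa s|(R)$ obeys the same bound. Hence $|s(R)|\ge c\rho(R)$, and likewise at $-R$ by symmetry. The zeros of $s$ are thus simple and interior, which gives the local constancy.

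\emph{Local bounds.} By interpolation, for every $t>0$,
\[
\rho(Y)\le t\max_{I_Y}|v''''|+C_t\|v\|_{L^2(I_Y)} .
\]
On $I_Y$ we have $|v''''|\le Ca\le C\rho(Y)$, so a small $t$ yields the first part of (\ref{eq:local}). The higher harmonics of (\ref{eq:u}) and Lemma \ref{lem:lin} give $|r|_3^*\le C\delta|r|_3^*+C(\rho^2)^*+K\beta^{-2}$. Since $|\rho'|\le\frac12\nu\rho$, we have $(\rho^2)^*=\rho^2$, and the second part follows.

\emph{The load.} If $\mu=-\omega_0^2$ then $p\le1-\omega_0^2$. Lemma \ref{lem:lin} with $k=1$ (and its own $\nu$) then applies to the whole of $u$ and gives $A\le C\delta A$, which is impossible.

If $\mu=(1-\eta/2)^2$ then $\omega=1-\eta/2$. Write $\omega s=\rho\sin\alpha$ and $s'=\rho\cos\alpha$, so that $\alpha'=\omega+g_1\rho^{-1}\sin\alpha\ge\omega-C\delta$. As $s$ has only $n+1$ zeros, (\ref{eq:sector}) gives
\[
2R(1-\eta/2-C\delta)\le(n+2)\pi\le2R(1-\eta)+2\pi .
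\]
This is false for small $\delta$ and large $R$.
\end{proof}

\section{Bounds on the deflection}\label{sec:bounds}

The foundation will control only a mean square of $u$, whereas admissibility requires a pointwise bound. We first show that the one implies the other.

\subsection{Distribution of amplitude across the plate}

\begin{lemma}\label{lem:equi}
Let $S=R^{-1}\int_{|Y|<R/2}\av{u^2}\D Y$. For large $\beta$ every admissible solution satisfies
\[
A^2\le CS+K\beta^{-1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Three identities.} With $\hat p=p+c_0$, equations (\ref{eq:Phi})--(\ref{eq:chi}) give
\begin{equation}\label{eq:red}
\nabla^4u+(\hat p-\tfrac12\Theta)u_{XX}-\Pi[\chi,u]=O(\beta^{-2}),\qquad
\nabla^4\chi+\tfrac12\Pi[u,u]=O(\beta^{-2}).
\end{equation}
Write $|D^2f|^2=f_{XX}^2+2f_{XY}^2+f_{YY}^2$ and
\begin{align*}
\cT&=\tfrac12\av{\chi_{YY}u_X^2+\chi_{XX}u_Y^2-2\chi_{XY}u_Xu_Y},\\
B_0&=\av{u_Yu_{YY}-\chi_Y\chi_{YY}+\tfrac12\chi_Yu_X^2},\\
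B_1&=\av{uu_{YY}}'-\av{2u_Yu_{YY}+2u_Xu_{XY}+u(\chi_{XX}u_Y-\chi_{XY}u_X)},\\
B_2&=\av{\chi\chi_{YYY}-\chi_Y\chi_{YY}-2\chi_X\chi_{XY}-\chi u_Xu_{XY}+\tfrac12\chi_Yu_X^2-\chi_Xu_Xu_Y}.
\end{align*}
Multiply the two equations (\ref{eq:red}) by $u$ and $\chi$ respectively and average. The divergence forms
\begin{align*}
[\chi,u]&=(\chi_{YY}u_X-\chi_{XY}u_Y)_X+(\chi_{XX}u_Y-\chi_{XY}u_X)_Y,\\
-[u,u]&=(u_X^2)_{YY}+(u_Y^2)_{XX}-2(u_Xu_Y)_{XY}
\end{align*}
then lead to
\begin{align}
\av{|D^2u|^2}-\hat p\,\Theta+\tfrac12\Theta^2+2\cT+B_1'&=O(\beta^{-2}),\label{eq:V1}\\
\av{|D^2\chi|^2}-\cT+B_2'&=O(\beta^{-2}).\label{eq:V2}
\end{align}
Multiplying instead by $-u_Y$ and $\chi_Y$, averaging and adding gives $H'=O(\beta^{-2})$, where
\begin{equation}\label{eq:H}
H=\av{\tfrac32u_{YY}^2+u_{XY}^2-\tfrac12u_{XX}^2-\tfrac32\chi_{YY}^2-\chi_{XY}^2+\tfrac12\chi_{XX}^2}
+\tfrac12\hat p\,\Theta-\tfrac18\Theta^2+\cT-B_0' .
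\end{equation}
Thus $H$ varies by only $O(\beta^{-1})$ across the whole plate.

\emph{Two positive combinations.} Put
\[
\mathcal D=\av{u_{YY}^2+u_{XY}^2+|D^2\chi|^2}+\Theta^2,\qquad \sigma=\hat p-1,\qquad \sigma_+=\max(\sigma,0).
\]
Adding half of (\ref{eq:V1}) and twice (\ref{eq:V2}) to (\ref{eq:H}) removes both the load and the cubic term $\cT$:
\begin{gather}
H=Q_1+(\tfrac12B_1+2B_2-B_0)'+O(\beta^{-2}),\label{eq:I}\\
Q_1=\av{2u_{YY}^2+2u_{XY}^2+\tfrac12\chi_{YY}^2+3\chi_{XY}^2+\tfrac52\chi_{XX}^2}+\tfrac18\Theta^2 .\nonumber
\end{gather}
Adding twice (\ref{eq:V2}) to (\ref{eq:V1}) gives
\begin{gather}
\sigma\Theta=Q_2+(B_1+2B_2)'+O(\beta^{-2}),\label{eq:II}\\
Q_2=\av{u_{YY}^2+2u_{XY}^2+2|D^2\chi|^2+r_{XX}^2-r_X^2}+\tfrac12\Theta^2 .\nonumber
\end{gather}
By Wirtinger's inequality and (\ref{eq:local}),
\[
\tfrac18\mathcal D\le Q_1\le3\mathcal D,\qquad \tfrac12\mathcal D\le Q_2\le C(\mathcal D+a^4)+K\beta^{-4}.
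\]

\emph{An upper bound for $H$.} Take a smooth $\xi_0\ge0$ supported in $|Y|\le R/4$, with $\int\xi_0=1$, $\xi_0\le C/R$ and $\int|\xi_0'|\le C/R$. Integrating (\ref{eq:I}) and (\ref{eq:II}) against it gives $\int\xi_0H\le6\sigma\int\xi_0\Theta+K/\beta$. By (\ref{eq:local}), $\int\xi_0\Theta\le CS$. Therefore, across the whole plate,
\begin{equation}\label{eq:h}
H\le h:=C\sigma_+S+K/\beta .
\end{equation}

\emph{The neighbourhood of the largest amplitude.} Let $\Theta$ attain its maximum $\Theta_0$ at $Y_0$. By (\ref{eq:local}), $\Theta_0\ge cA^2$. Take $\xi=\sech((Y-Y_0)/T)$ with $T\ge1$, so that $|\xi'|,|\xi''|\le\xi/T$ and $\int\xi\le\pi T$.

Each of $B_0$, $B_2$, $\av{uu_{YY}}$ and $B_1-\av{uu_{YY}}'$ is bounded by $CA\sqrt{\mathcal D}$. Here we use Wirtinger's inequality for $\chi$, $\chi_X$ and $\chi_Y$. These quantities, and $\av{uu_{YY}}'$, vanish at $Y=\pm R$. Integrating by parts, twice in the case of $\av{uu_{YY}}$, we find for any $t>0$ that
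\[
\Bigl|\int\xi B_j'\Bigr|\le\frac{CA}T\int\xi\sqrt{\mathcal D}\le t\int\xi\mathcal D+C_t\frac{A^2}T .
\]
It follows from (\ref{eq:I}) and (\ref{eq:h}) that $\int\xi\mathcal D\le C(Th+A^2/T)$. Also $\int\xi a^4\le C\int\xi\Theta^2$ by (\ref{eq:local}). Using (\ref{eq:II}) as well, we obtain
\begin{equation}\label{eq:upper}
\int\xi(\sigma_+\Theta+\mathcal D)\le C(Th+A^2/T).
\end{equation}

Let $\lambda=\sigma_++A^2$, so that $\lambda\le5$. If $\lambda^{-1/2}>R$ then $A^2<R^{-2}$ and the lemma holds. Otherwise choose an interval $I\subset[-R,R]$ of length $\lambda^{-1/2}$ containing $Y_0$. We claim that
\begin{equation}\label{eq:lower}
\int_I(\sigma_+\Theta+\mathcal D)\ge c\lambda^{1/2}A^2 .
\end{equation}
If $\Theta\ge\Theta_0/2$ throughout $I$, this follows from $\mathcal D\ge\Theta^2$. If not, it follows from $|(\sqrt\Theta)'|^2\le\mathcal D$ and the Cauchy--Schwarz inequality.

Now take $T=C_1\lambda^{-1/2}$ with $C_1$ large. Then $\xi\ge\sech1$ on $I$, and the last term of (\ref{eq:upper}) is absorbed by (\ref{eq:lower}). We are left with $\lambda A^2\le Ch\le C\lambda S+K/\beta$. Hence $A^2\le CS+K/(\beta A^2)$. This proves the lemma when $A^2\ge\beta^{-1/2}$, and in the other case there is nothing to prove.
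\end{proof}

\subsection{The mean deflection}\label{sec:mean}

From now on a prime again means $\partial_y$, and $\|\cdot\|$ is the maximum norm. Averaging the first equation of (\ref{eq:fvk}) gives
\begin{equation}\label{eq:mean}
\cL W=f-M'',\qquad f=\av{k_2w^2-k_3w^3},\qquad M=\beta^2\av{\chi_Xu_X}.
\end{equation}
The factor $\beta^2$ in $M$ is offset by a parity cancellation. Split $u=u_o+u_e$ and $\chi=\chi_o+\chi_e$ into odd and even harmonics, and let $b=\max(|u_e|_3+|\chi_o|_3)$. Harmonics of different parity are orthogonal, so $\|M\|\le C\beta^2Ab$.

The even part of $[\chi,u]$ is $[\chi_o,u_o]+[\chi_e,u_e]$, and the odd part of $[u,u]$ is $2[u_o,u_e]$. For an admissible solution both are bounded by $C\delta b$. Apply Lemma \ref{lem:lin} to the even part of (\ref{eq:u}) and the odd part of (\ref{eq:chi}). This gives $b\le C\delta b+C\beta^{-2}ZA+K\beta^{-4}$, and so, for small $\delta$,
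\begin{equation}\label{eq:M}
\|M\|\le CZA^2+K\beta^{-2}.
\end{equation}
The value of $\delta\le1$ is now fixed. The next step uses the classical device of testing a superlinear equation against a positive function, as in \cite{BT}.

\begin{lemma}\label{lem:ode}
Let $W$, $f$ and $M$ be even, with $W$ clamped and $\cL W=f-M''$. Suppose that $\|M\|\le\varepsilon^2/k_2$ and that $f\ge\frac12k_2E$ for some function $E\ge W^2$. Then, with $J^2=\int E\zeta$,
\[
\|W\|+J\le C\varepsilon/k_2,\qquad \|W''\|\le C(\|f\|+\varepsilon/k_2).
\]
\end{lemma}

\begin{proof}
Testing with $\zeta$ gives
\begin{equation}\label{eq:test}
\tfrac12k_2J^2\le\int f\zeta=\int(W\cL\zeta+M\zeta'')\le C(\varepsilon\|W\|_1+\|M\|).
\end{equation}
The Green's function $G(y,t)$ of the clamped operator $\partial_y^4$ has bounded $G_{tt}$, and hence $|G(y,t)|\le C\zeta(t)$. From
\[
W(y)=\int\bigl\{G\,(f-W)-G_{tt}\,(M+P_yW)\bigr\}\D t
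\]
and (\ref{eq:test}) we get $\|W\|\le C(\|W\|_1+\|M\|)$. Separating off edge intervals of length $t$ gives $\|W\|_1\le2t\|W\|+C_tJ$. Thus $\|W\|\le C(J+\|M\|)$. Now (\ref{eq:test}) yields $k_2J^2\le C(\varepsilon J+\varepsilon^2/k_2)$, which proves the first bound.

For the second, the even function $W''+P_yW+M$ has second derivative $f-W$. Its mean is that of $P_yW+M$, since $\int W''=0$.
\end{proof}

\begin{lemma}\label{lem:trap}
There are constants $C_0$ and $K_*$ such that, under (\ref{eq:hyp}), the number $d=2C_0\varepsilon/k_2$ is at most $\delta$ and has the following property. For large $\beta$, an admissible solution with $Z+A\le d$ satisfies $Z+A\le d/2$.
\end{lemma}

\begin{proof}
Suppose first that $d$ is any number satisfying
\begin{equation}\label{eq:d}
d\le\delta,\qquad |k_3|(1+\ell^2)d\le k_2/2,\qquad Cd^3\le\varepsilon^2/(2k_2),
\end{equation}
with $C$ as in (\ref{eq:M}), and that $Z+A\le d$. Since $|w|\le(1+\ell^2)d$, we have
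\[
\tfrac12k_2\av{w^2}\le f\le\tfrac32k_2\av{w^2}.
\]
For large $\beta$, (\ref{eq:M}) gives $\|M\|\le\varepsilon^2/k_2$. Lemma \ref{lem:ode} with $E=\av{w^2}$ then gives $\|W\|+\sqrt S\le C\varepsilon/k_2$. By Lemma \ref{lem:equi}, $A\le C\varepsilon/k_2$ for large $\beta$. Hence $\|f\|\le C\varepsilon^2/k_2$, and so $Z\le C\varepsilon/k_2$.

We have shown that $Z+A\le C_0\varepsilon/k_2$ with $C_0$ independent of $d$. Since $\varepsilon$ is bounded, the choice $d=2C_0\varepsilon/k_2$ satisfies (\ref{eq:d}) once $K_*$ is large enough.
\end{proof}

\section{Periodic solutions and their reconnection}\label{sec:loops}

\subsection{Closed loops}

We now prove parts (a) and (b), working in the space of clamped $C^3$ functions with the symmetry of mode $(m,n)$.

\emph{Functional setting.} The operator $\nabla^4+P_y\partial_y^2+1$ is invertible on $x$-independent functions in this class by hypothesis. For large $\beta$ it is coercive on the other harmonics. On eliminating $\phi$, (\ref{eq:fvk}) therefore takes the form
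\[
w=p\,\mathcal Bw+\mathcal G(w),
\]
with $\mathcal B$ linear and compact, and $\mathcal G$ a compact polynomial map with no terms of degree below two. Solutions are smooth, and bounded sets of solutions are relatively compact.

Lyapunov--Schmidt reduction identifies the solution set locally with a finite-dimensional real-analytic set. Within it the cellular solutions form the semi-analytic subset $\int u^2>0$. Such sets can be triangulated compatibly \cite{Loj}. Hence each component of the cellular solutions is open in the solution set and path connected, and each point of its closure can be reached by a path from within it.

By (\ref{eq:sector}) and (\ref{eq:qn}), $0<q_n<1-\eta/2$ for large $\beta$. Thus $p_n\le4-\eta$, no higher harmonic is critical at $p_n$, and the kernel of the linearization is spanned by $v_n\cos X$. The problem is symmetric and $\int(v_n\cos X)_X^2>0$, so $p_n$ is algebraically simple. Two standard theorems now apply.
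\begin{itemize}
\item Near $(p_n,0)$ the non-zero solutions form a single curve, $w=t\,v_n\cos X+o(t)$ \cite{CR}.
\item In the closure of the set of non-zero solutions, the component containing $(p_n,0)$ is unbounded or contains a point $(p,0)$ with $p\ne p_n$ \cite{Rab}.
\end{itemize}

\emph{Trapping.} Write $\cC^\pm$ for $\cC^\pm_{m,n}$. Consider those points of $\cC^+$ which are admissible and satisfy $Z+A\le d$ and $\cN=n+1$. By \S\ref{sec:lin} they include the start of the local branch. They form a relatively closed set, because $\cN$ is locally constant on admissible solutions. They also form a relatively open set, because Lemmas \ref{lem:nodal} and \ref{lem:trap} make all the defining inequalities strict. Hence they make up the whole of $\cC^+$, and likewise for $\cC^-$. This gives the bounds and the compactness in (a).

The sign of $s(R)$ is constant on $\cC^+$ and is reversed by $X\mapsto X+\pi$. Thus $\cC^+$ and $\cC^-$ are disjoint. Branches with the same $m$ and different $n$ have different nodal numbers. Branches with different $m$ have different least periods, since $v\not\equiv0$.

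\emph{End points.} A point in the closure of $\cC^+$ but outside $\cC^+$ is an $x$-independent solution $(p,W)$. Along a sequence approaching it, $(u,\chi)/A$ is bounded in $W^{4,4}$ by (\ref{eq:u})--(\ref{eq:chi}). A subsequence converges in $C^3$ to a non-zero solution of the equations linearized about $W$. These decouple into harmonics.

The relations $a\le C\rho$, $\rho=\rho^*$ and $|s(\pm R)|\ge c\rho(\pm R)$ are homogeneous and pass to the limit. The first harmonic of the limit is therefore a neutral mode whose function $s$ has only simple interior zeros, and there are $n+1$ of them. If $W=0$, then \S\ref{sec:lin} forces $p=p_n$. This completes (a).

\emph{Reconnection.} Suppose that the closure of $\cC^+$, and hence of $\cC^-$, contained no stripe. Then $\cC^+\cup\cC^-\cup\{(p_n,0)\}$ would be compact and connected. By the local description at $(p_n,0)$, it would also be open in the closure of the non-zero solutions. It would thus be a bounded component containing no other flat state, contrary to the theorem of \cite{Rab}.

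A stripe therefore lies in the closure, and a simple arc through $\cC^+$ joins it to $(p_n,0)$. The image of this arc under $X\mapsto X+\pi$ has the same ends and passes through the disjoint set $\cC^-$. The two arcs form the closed curve in (b).\qed

\subsection{Uniqueness of the striped solution}\label{sec:unique}

Every stripe reached above is even and has $\|W''\|\le2C_0\varepsilon/k_2$. To prove (c) we show that there is at most one such stripe. Put
\[
\epsilon_1=\Pc-P_y,\qquad W=\epsilon_1U/k_2,\qquad \epsilon_2=k_3\epsilon_1/k_2^2 .
\]
Then $|\epsilon_2|\le1/K_*$, and (\ref{eq:stripe}) becomes
\begin{equation}\label{eq:U}
U''''+\Pc U''+U=\epsilon_1(U''+U^2-\epsilon_2U^3).
\end{equation}

\emph{Nearly critical loads.} On any fixed ball $\|U''\|\le\Gamma$, and for small $\epsilon_1$, Lemma \ref{lem:e} and Lyapunov--Schmidt reduction give $U=t(e+O(\epsilon_1))$. The reduced equation is
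\[
t\Bigl\{-\int e'^2+t\int e^3+O(|\epsilon_1|+|\epsilon_2|)\Bigr\}=0,
\]
and the error term is small together with its $t$-derivative. Since $\int e^3>0$, there is at most one non-zero root when $\epsilon_1$ and $\epsilon_2$ are small. This proves the second case of (c). For fixed $k_2$ and $k_3$ the root gives the stripe
\begin{equation}\label{eq:small}
W=\frac{\epsilon_1\int e'^2}{k_2\int e^3}\,e+O(\epsilon_1^2).
\end{equation}

\emph{All subcritical compressive loads.} Let $\gamma=2$ and $0\le P_y<\Pc$. The trial function $1+\cos\pi y$ shows that $\Pc\le\pi^2+3/\pi^2<10.2$. Take $\epsilon_2=0$ at first, so that $V=\epsilon_1U$ solves $\cL V=V^2$. We claim that every non-zero even solution is non-degenerate.

The sine series of $V'$ gives $V=\sum_{j\ge1}c_j\zeta_j$, where $\zeta_j=1-\cos j\pi(1-y)$ and $0\le\zeta_j\le j^2\zeta_1$. Testing the equation with $\zeta_j$ on $(0,1)$ yields
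\begin{equation}\label{eq:cj}
\tfrac12j^2\pi^2(j^2\pi^2-P_y)c_j=I_j-\tfrac14,\qquad
I_j=\int_0^1(V-\tfrac12)^2\zeta_j\in[0,j^2I_1].
\end{equation}
For $j\ge2$ we have $j^2-P_y/\pi^2\ge0.98(j^2-1)$. Since $\sum_{j\ge2}(j^2-1)^{-1}=\frac34$, the positive and negative parts of the coefficients satisfy
\[
\sum_{j\ge2}c_j^+\le0.016\,I_1,\qquad \sum_{j\ge2}c_j^-\le0.001 .
\]
The Cauchy--Schwarz inequality applied to $\int_0^1(V-\frac12)\zeta_1$ gives
\[
\Bigl|\tfrac32c_1+\sum_{j\ge2}c_j-\tfrac12\Bigr|\le\sqrt{I_1}.
\]
We combine this with (\ref{eq:cj}) for $j=1$. If $c_1\ge0$ then $I_1\le\frac14+32.5(\sqrt{I_1}+0.51)$, so $I_1<1100$ and $c_1<23$. If $c_1<0$ then $I_1\le\frac14+\frac32|c_1|\le\frac14+\sqrt{I_1}+0.016I_1$, so $I_1<2$. In both cases
\[
\max V\le2\sum_{j\ge1}c_j^+<82 .
\]

The even clamped eigenvalues of $\partial_y^4$ are $k^4$ with $\tan k=-\tanh k$, and the second has $k>3\pi/2$. Every two-dimensional space of even clamped functions therefore contains some $v\ne0$ with $\|v''\|_2\ge22\|v\|_2$. For this function
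\[
\int v\,\cL v\ge\|v''\|_2\bigl(\|v''\|_2-10.2\|v\|_2\bigr)>259\|v\|_2^2 .
\]
As $259>2\times82$, the second even eigenvalue of the linearization $\cL-2V$ is positive. The first is negative, because $\int V(\cL-2V)V=-\int V\cL V<0$. This proves the claim.

Lemma \ref{lem:ode}, with $k_2=1$ and $M=0$, gives $\|V''\|\le C\epsilon_1$ for every even solution. Since $\cL$ is invertible, the non-zero even solutions form a compact set over each compact subinterval of $[0,\Pc)$. By the implicit function theorem their number is independent of $P_y$. The nearly critical case shows that this number is at most one.

Finally let $0\le P_y\le\Pc-\varepsilon_0$. Suppose that (\ref{eq:U}) had two distinct non-zero even solutions with $\|U''\|\le2C_0$ along a sequence $\epsilon_2\to0$. A subsequence of each would converge to a solution with $\epsilon_2=0$. Neither limit can be zero, as $\cL$ is invertible. The limits must therefore coincide, which contradicts non-degeneracy. Part (c) follows on increasing $K_*$.\qed

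\section{Transverse instability of the stripe}\label{sec:stab}

We now restore the inertia term $w_{tt}$ and perturb a stripe by $v(y)\cos\beta x$, allowing any $\beta>0$. The perturbation $\psi(y)\cos\beta x$ of the stress function is the clamped solution of $(\partial_y^2-\beta^2)^2\psi=\beta^2W''v$. Its elimination leaves a self-adjoint problem with quadratic form $Q_\beta(v)-\beta^2P_x\int v^2$, where
\[
Q_\beta(v)=\int\Bigl\{v''^2+(2\beta^2-P_y)v'^2+\bigl(\beta^4+F'(W)\bigr)v^2+(\psi''-\beta^2\psi)^2\Bigr\}\D y .
\]
By Rayleigh's principle an exponentially growing mode exists exactly when
\begin{equation}\label{eq:thr}
P_x>P_*:=\inf_{\beta>0}\ \inf_{v\ \mathrm{clamped}}\frac{Q_\beta(v)}{\beta^2\int v^2}.
\end{equation}
The long-wave expansion of \cite{WLB} leads instead to the threshold $P_{\rm LW}=2\int W''^2/\int W'^2$. It starts from the translation mode $v=W'$, which is not clamped unless $W''(\pm\ell)=0$. The two thresholds differ on both sides of $\Pc$.

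To see this, let $\gamma\le\pi$, fix $k_2$ and $k_3$, and consider the stripe (\ref{eq:small}). First-order perturbation theory gives the lowest eigenvalue of $\partial_y^4+P_y\partial_y^2+F'(W)$ as
\[
(P_y-\Pc)\frac{\int e'^2}{\int e^2}+O(\epsilon_1^2).
\]
Just below $\Pc$ this is negative. Letting $\beta\to0$ in (\ref{eq:thr}) then gives $P_*=-\infty$, so the stripe is unstable at every $P_x$. Just above $\Pc$ the stripe is stable to one-dimensional perturbations. Taking $v=e$ in (\ref{eq:thr}), and letting first $P_y\downarrow\Pc$ and then $\beta\to0$, we obtain
\[
\limsup_{P_y\downarrow\Pc}P_*\le\frac{2\int e'^2}{\int e^2}<\frac{2\int e''^2}{\int e'^2}=\lim_{P_y\downarrow\Pc}P_{\rm LW}.
\]
The strict inequality is that of Cauchy and Schwarz. Thus the long-wave criterion errs on the unsafe side. For $\gamma=2$, the one-term approximation $e\approx1+\cos\pi y$ puts the two quotients at about $6.6$ and $19.7$. The latter is the value quoted in \cite{WLB}.

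\section{Conclusions and further study}\label{sec:conc}

The passage from the flat state through spots to a stripe and back has been established for a whole sector of modes of a single plate. Under the conditions of part (c), infinitely many closed loops pass through one stripe, and they are distinguished by their period and nodal number. The softening of the foundation limits the mean square deflection, the membrane stresses turn this into a pointwise limit, and the nodal number confines the load. A branch restricted in these three ways must reach a stripe.

Several matters are not settled here. The constant $K_*$ and the number of excluded low modes have not been evaluated. The sector (\ref{eq:sector}) stops short of square cells, at which $p=4$ and the second harmonic becomes critical, so wider sectors would need a different invariant. We have not determined the stability of the cellular states, nor excluded secondary bifurcations from the loops.

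No quantitative comparison is made with the computed branches of \cite{WLB}. For the stated values $\gamma=2$, $k_2=2$ and $k_3=\frac12$, inequality (\ref{eq:nec}) and the bound $\Pc>\pi^2$ exclude stripes at $P_y=2$ and $P_y=7$. Those diagrams presumably use another scaling. Continuation in the scaling (\ref{eq:fvk}) would show how far beyond the proved range the loops survive.

\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.
\bibitem{Ant} S. S. Antman, Buckled states of nonlinearly elastic plates, \emph{Arch. Rational Mech. Anal.} 67 (1978), 111--149.
\bibitem{BKR} L. Bauer, H. B. Keller and E. L. Reiss, Multiple eigenvalues lead to secondary bifurcation, \emph{SIAM Rev.} 17 (1975), 101--122.
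\bibitem{BJ} A. Borisovich and J. Janczewska, Stable and unstable bifurcation in the von K\'arm\'an problem for a circular plate, \emph{Abstr. Appl. Anal.} 2005, 889--899.
\bibitem{BT} H. Brezis and R. E. L. Turner, On a class of superlinear elliptic problems, \emph{Comm. Partial Differential Equations} 2 (1977), 601--614.
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.
\bibitem{FMW} Y. Fan, Y. Mao and Q. Wang, Closed bifurcation loops for periodic gravity waves with two layers of constant vorticity, arXiv:2611.35612 (2026).
\bibitem{HK} T. J. Healey and H. Kielh\"ofer, Symmetry and nodal properties in the global bifurcation analysis of quasi-linear elliptic equations, \emph{Arch. Rational Mech. Anal.} 113 (1991), 299--311.
\bibitem{Kir} K. Kirchg\"assner, Wave-solutions of reversible systems and applications, \emph{J. Differential Equations} 45 (1982), 113--127.
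\bibitem{Loj} S. \L ojasiewicz, Triangulation of semi-analytic sets, \emph{Ann. Scuola Norm. Sup. Pisa} 18 (1964), 449--474.
\bibitem{Poh} S. I. Pohozaev, Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$, \emph{Soviet Math. Dokl.} 6 (1965), 1408--1411.
\bibitem{Rab} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, \emph{J. Funct. Anal.} 7 (1971), 487--513.
\bibitem{SG} D. Schaeffer and M. Golubitsky, Boundary conditions and mode jumping in the buckling of a rectangular plate, \emph{Comm. Math. Phys.} 69 (1979), 209--236.
\bibitem{WLB} M. K. Wadee, D. J. B. Lloyd and A. P. Bassom, On the interaction of uni-directional and bi-directional buckling of a plate supported by an elastic foundation, \emph{Proc. R. Soc. A} 472 (2016), 20150873; arXiv:1603.05420.
\bibitem{Wol} J. H. Wolkowisky, Existence of buckled states of circular plates, \emph{Comm. Pure Appl. Math.} 20 (1967), 549--560.
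\end{thebibliography}

\end{document}
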